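\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{The distinguishing number of the general direct product action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ and $H$ be permutation groups, not both trivial, on sets $X$ and $Y$ with $|X|=m\le |Y|$. We determine the distinguishing number of $G\times H$ on $X\times Y$. This answers a question of Chan, who treated the case of two symmetric groups. For finite $m$, let $k\ge 2$ be the least integer such that $k^m$ colors distinguish $H$. We show that the distinguishing number of $G\times H$ is $k$ or $k+1$, and that it is $k$ unless the distinguishing number of $H$ lies within $\lceil\log_k m\rceil$ of $k^m$. We then decide between the two values in all cases, by a recursion that holds for every subgroup of $\Sym(X)\times\Sym(Y)$ and that replaces $m$ by at most $\lceil\log_k m\rceil$ at each step.
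\end{abstract}

\section{Introduction}

Suppose that a group $G$ acts faithfully on a set $X$. An {\em $r$-coloring} of $X$ gives each point one of $r$ colors, not all of which need be used. It is {\em distinguishing} if every nonidentity element of $G$ sends some point to a point of another color, and we call $G$ {\em $r$-distinguishable} if such a coloring exists. The least such $r$ is the {\em distinguishing number} $D_G(X)$. We write $D_G(X)=\infty$ if no finite $r$ will do.

This invariant is due to Albertson and Collins \cite{a_c} for automorphism groups of graphs, and to Tymoczko \cite{jt} for general actions. In \cite{chan}, Chan computed it for wreath products and for the action of $S_m\times S_n$ on an $m\times n$ grid. For $m\ge2$ she proved that
$$D_{S_m\times S_n}([m]\times[n])=\min\{k\ge2~|~f_k(m)\le n\le k^m-f_k(m)\},$$
where $f_k$ is a recursively defined function, and she asked for the distinguishing number of an arbitrary direct product action.

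Later work has mostly kept the symmetric groups. Fisher and Isaak \cite{f_i} and Imrich, Jerebic and Klav\v{z}ar \cite{ijk} solved the corresponding problem for the Cartesian product of two complete graphs, explicitly apart from a short recursion in a few cases. The paper \cite{ijk} also gives upper bounds for products of relatively prime graphs of comparable orders. In \cite{f_i_multiple}, Fisher and Isaak showed that a product of complete graphs of orders $n_1\le\cdots\le n_r$ has distinguishing number $\lceil n_r^{1/m}\rceil$ or $\lceil n_r^{1/m}\rceil+1$, where $m=n_1\cdots n_{r-1}$, and found the value explicitly in most cases. Recently Banerjee \cite[Theorem 4.7]{banerjee} settled the case $A_3\times S_n$. We know of no earlier formula that covers arbitrary factors.

In Section \ref{directproduct}, we show that Chan's formula remains true when $S_m$ is replaced by any permutation group $G$ and $f_k(m)$ by a suitable invariant of $G$. We then prove that, for arbitrary $G$ and $H$ with $|X|=m\le|Y|$, the distinguishing number of $G\times H$ is $k$ or $k+1$, where $k=\max(2,\lceil D_H(Y)^{1/m}\rceil)$. The same holds for any number of factors. The value is $k$ unless $D_H(Y)$ lies in a short range ending at $k^m$, which we call critical.

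In Section \ref{critical}, we prove our main result, Theorem \ref{t:main}, which settles the critical range. It rests on a dichotomy for a distinguishing coloring of $Y$ with $k^m$ colors. Either the colors can be renamed so as to give a distinguishing $k$-coloring of $X\times Y$, or all but a few of the colors are interchangeable under $H$. In the second case the problem passes to an exponentially smaller grid. This gives an exact recursion for all $G$ and $H$. We deduce a numerical criterion that covers most of the critical range, and an explicit answer when $H$ is primitive and does not contain the alternating group. We also show that the direct product, unlike the wreath product, is not governed by a threshold for the number of distinguishing colorings of a factor.

As in \cite{chan}, actions are written as exponents on the right, and $[n]=\{1,\ldots,n\}$. All actions are faithful, and sets are nonempty unless we say otherwise. The set $X$ is finite except in Proposition \ref{p:infinite}, while $Y$ may be infinite. We write $G\oplus H$ for the direct product acting on the disjoint union of $X$ and $Y$. Only Corollary \ref{c:primitive} depends on the classification of finite simple groups.

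\section{The direct product action} \label{directproduct}

Our goal in this section is to find the distinguishing number of a direct product to within one color. Fix $k\ge2$, let $|X|=m$ and $q=k^m$, and let $\Omega$ be the set of all $q$ colorings of $X$ with colors $0,\ldots,k-1$. The group $\Sym(X)$ acts faithfully on $\Omega$ by the rule $v^g(x^g)=v(x)$, and we often regard it as a subgroup of $\Sym(\Omega)$. For $A\subseteq X$, let $e_A\in\Omega$ be the indicator function of $A$. The sets $E_j=\{e_A~|~|A|=j\}$, for $0\le j\le m$, are orbits of $\Sym(X)$, and $\mathbf 0=e_\emptyset$ is a fixed point.

Following \cite{chan,f_i,ijk}, we view $X\times Y$ as a grid whose columns are indexed by $Y$, and we treat a whole column as a single color. A $k$-coloring of the grid is then a function $C\colon Y\to\Omega$, and $(g,h)$ preserves it exactly when
\begin{equation}\label{e:preserve}
C(y^h)=C(y)^g\quad\textrm{for all } y\in Y.
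\end{equation}

Let $G\le\Sym(X)$. We call $\Sigma\subseteq\Omega$ {\em $G$-rigid} if no nonidentity element of $G$ maps $\Sigma$ onto itself, and {\em rigid} if it is $\Sym(X)$-rigid. Let $\rho_k(G)$ be the least size of a $G$-rigid set, which is $0$ if $G$ is trivial. Put $f_k(m)=\rho_k(S_m)$ and $f_k(0)=0$.

The first lemma finds all sizes of $G$-rigid sets. The devices of taking complements and of adding a column from a new orbit come from \cite[Lemmas 3.4 and 3.7]{chan}.

\begin{lemma}\label{l:interval}
We have $\rho_k(G)\le m-1$, and a $G$-rigid set of size $n$ exists if and only if $\rho_k(G)\le n\le q-\rho_k(G)$. If $2\le m\le n\le q/2$, then some rigid set of size $n$ contains $\mathbf 0$.
\end{lemma}

\begin{proof}
The case $m=1$ is trivial, so let $X=[m]$ with $m\ge2$. Put
$$\Pi=\{e_{\{1\}}\}\cup\{e_{\{i,i+1\}}~|~1\le i\le m-2\},$$
and let $\Sigma$ be any set with $\Sigma\cap(E_1\cup E_2)=\Pi$. A permutation of $X$ preserving $\Sigma$ fixes the point $1$ and preserves the path $1,2,\ldots,m-1$, so it is trivial. Thus $\Sigma$ is rigid. Its size can be any number from $m-1$ to $q-1-\binom m2$, and it can be chosen to contain $\mathbf 0$ once its size is at least $m$. Since $q/2\ge2^{m-1}\ge1+\binom m2$, we obtain all sizes from $m-1$ to $q/2$.

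Next let $\Sigma$ be $G$-rigid with $|\Sigma|<m-1$. Some orbit $E_j$ misses $\Sigma$. If $v\in E_j$, then every element preserving $\Sigma\cup\{v\}$ preserves $\Sigma$, so $\Sigma\cup\{v\}$ is $G$-rigid. Hence all sizes from $\rho_k(G)$ to $q/2$ occur. Finally, a set is $G$-rigid if and only if its complement is.
\end{proof}

We will need to handle subgroups of direct products. For $\Gamma\le\Sym(X)\times\Sym(Y)$, define the {\em column kernel} of $\Gamma$ to be $\{h~|~(1,h)\in\Gamma\}$ and the {\em row kernel} to be $\{g~|~(g,1)\in\Gamma\}$.

\begin{lemma}\label{l:basic}
Let $\Gamma\le G\times\Sym(Y)$ have column kernel $H$.

(1) If $\Gamma$ is $k$-distinguishable, then $D_H(Y)\le k^m$.

(2) If $|Y|\ge\rho_k(G)$ and $D_H(Y)\le k^m-\rho_k(G)$, then $\Gamma$ has a distinguishing $k$-coloring whose set of columns is $G$-rigid.
\end{lemma}

\begin{proof}
By \eqref{e:preserve}, a distinguishing coloring $C\colon Y\to\Omega$ for $\Gamma$ is also a distinguishing coloring of $Y$ for $H$. This proves (1).

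For (2), let $d=\max(D_H(Y),\rho_k(G))$. Then $d\le|Y|$, so by splitting color classes we obtain a distinguishing coloring of $Y$ that uses exactly $d$ colors. By Lemma \ref{l:interval}, we may take these colors to be the members of a $G$-rigid set $\Sigma$. If $(g,h)\in\Gamma$ preserves the resulting coloring of the grid, then $\Sigma^g=\Sigma$ by \eqref{e:preserve}. So $g=1$. It follows that $h\in H$, and hence $h=1$.
\end{proof}

When $|Y|=t$ is finite, we may also apply the lemma with rows and columns exchanged. Let $\Gamma$ have row kernel $G_0$. Then $D_{G_0}(X)\le k^t$ is necessary for $\Gamma$ to be $k$-distinguishable. The conditions $m\ge f_k(t)$ and $D_{G_0}(X)\le k^t-f_k(t)$ are sufficient, and they give a coloring whose set of rows is $\Sym(Y)$-rigid. We call this the {\em transposed form} of Lemma \ref{l:basic}.

\begin{thm}\label{t:sn}
Let $G$ act on $X$, with $|X|=m$. Then $G\times S_n$ is $k$-distinguishable on $X\times[n]$ if and only if $\rho_k(G)\le n\le k^m-\rho_k(G)$. Moreover,
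$$\lceil\log_kD_G(X)\rceil\le\rho_k(G)\le\lceil\log_kD_G(X)\rceil+1.$$
\end{thm}

\begin{proof}
By \eqref{e:preserve}, a coloring is distinguishing for $G\times S_n$ exactly when its columns are distinct and form a $G$-rigid set. So the first claim follows from Lemma \ref{l:interval}.

For the second, we may assume $G\ne1$. Put $\ell=\lceil\log_kD_G(X)\rceil$. Taking $n=\rho_k(G)$ in the first claim, the transposed form of Lemma \ref{l:basic} gives $D_G(X)\le k^{\rho_k(G)}$. On the other hand, $f_k(\ell+1)\le\ell\le m$ and $D_G(X)\le k^\ell\le k^{\ell+1}-\ell$. So the transposed form shows that $G\times S_{\ell+1}$ is $k$-distinguishable, whence $\rho_k(G)\le\ell+1$.
\end{proof}

Taking $G=S_m$ shows that $f_k(m)$ agrees with Chan's function for $m\ge2$, and that
\begin{equation}\label{e:f}
\log_km\le f_k(m)\le\min(m-1,\lceil\log_km\rceil+1).
\end{equation}
Taking $G=A_3$, for which $\rho_k(G)=1$, recovers the value $\lceil(n+1)^{1/3}\rceil$ found in \cite{banerjee}. Bounds of the same shape as those on $\rho_k(G)$ appear in Boutin's work on Cartesian powers \cite{boutin}.

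We can now treat arbitrary factors. Note that the hypothesis $D_G(X)\le|Y|$ below holds whenever $|X|\le|Y|$.

\begin{thm}\label{t:twovalues}
Let $G$ and $H$ act on $X$ and $Y$, with $G\times H\ne1$, $|X|=m$ and $D_G(X)\le|Y|$. If $D_H(Y)=\infty$, then $D_{G\times H}(X\times Y)=\infty$. Otherwise, let $k=\max(2,\lceil D_H(Y)^{1/m}\rceil)$. Then
$$D_{G\times H}(X\times Y)\in\{k,k+1\},$$
and the value is $k$ whenever $D_H(Y)\le k^m-\rho_k(G)$.
\end{thm}

\begin{proof}
The lower bounds follow from Lemma \ref{l:basic}(1) and the fact that $G\times H\ne1$. For every $j\ge2$, Theorem \ref{t:sn} gives
$$\rho_j(G)\le\lceil\log_2D_G(X)\rceil+1\le D_G(X)\le|Y|.$$
So Lemma \ref{l:basic}(2) proves the last claim. It also applies with $k+1$ colors, because $(k+1)^m-\rho_{k+1}(G)\ge(k+1)^m-m\ge k^m\ge D_H(Y)$.
\end{proof}

\begin{cor}\label{c:many}
Let $r\ge2$, and let $G_1,\ldots,G_r$, not all trivial, act on finite sets of sizes $n_1\le\cdots\le n_r$. Let $d$ be the distinguishing number of $G_r$, let $m=n_1\cdots n_{r-1}$, and let $k=\max(2,\lceil d^{1/m}\rceil)$. Then the product action of $G_1\times\cdots\times G_r$ has distinguishing number $k$ or $k+1$. The value is $k$ whenever $d<k^m-\lceil\log_kn_{r-1}\rceil$.
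\end{cor}

\begin{proof}
Let $G=G_1\times\cdots\times G_{r-1}$ act on $X=[n_1]\times\cdots\times[n_{r-1}]$, and color each point by its largest coordinate. An element preserving this coloring preserves every initial segment of every $[n_i]$, so it is trivial. Thus $D_G(X)\le n_{r-1}\le n_r$. Now apply Theorems \ref{t:sn} and \ref{t:twovalues}.
\end{proof}

The automorphism group of a Cartesian product of relatively prime connected graphs is the direct product of their automorphism groups \cite{handbook}. So these results, and those of the next section, apply to all such products.

When both sets are infinite, the answer is simpler. For Cartesian products of infinite graphs, compare \cite{ikt}.

\begin{prop}\label{p:infinite}
Let $X$ and $Y$ be infinite, with $|X|\le|Y|$ and $G\times H\ne1$. If $Y$ has a distinguishing coloring for $H$ with at most $2^{|X|}$ colors, then $D_{G\times H}(X\times Y)=2$. Otherwise $D_{G\times H}(X\times Y)=\infty$.
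\end{prop}

\begin{proof}
The second claim follows as in Lemma \ref{l:basic}(1), since $k^{|X|}=2^{|X|}$ for finite $k\ge2$. For the first, split color classes if necessary so that the number $\lambda$ of colors used satisfies $|X|\le\lambda\le2^{|X|}$. As in Lemma \ref{l:basic}(2), it suffices to find a rigid family of $\lambda$ subsets of $X$.

Partition $X$ into $X_0$ and $X_1$ with a bijection $x\mapsto x'$ from $X_0$ to $X_1$, and well-order $X_0$ so that it has no largest element. For each $x\in X_0$, take the sets $\{x'\}$, $\{x,x'\}$ and $\{z\in X_0~|~z\ge x\}$. Then add $\lambda$ infinite subsets of $X_1$. A permutation preserving this family preserves $X_1$, because of the singletons. It therefore permutes the final segments of $X_0$, and so preserves the well-order and fixes $X_0$ pointwise. The pairs now force it to fix $X_1$ pointwise.
\end{proof}

\section{The critical range} \label{critical}

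Theorem \ref{t:twovalues} leaves open the {\em critical range} $k^m-\rho_k(G)<D_H(Y)\le k^m$. Here the answer depends on the extent to which $H$ can permute the colors of its distinguishing colorings. Throughout this section $m\ge2$, $q=k^m$ and $f=f_k(m)$, so that $1\le f\le m-1$.

Let $c\colon Y\to[q]$ be a distinguishing coloring for a group $H$. Its {\em palette group} is
$$K_c=\{\sigma\in S_q~|~\textrm{some } h\in H \textrm{ has } c(y^h)=c(y)^\sigma \textrm{ for all } y\in Y\}.$$
The {\em defect} $t(c)$ is the least size of a possibly empty set $T\subseteq[q]$ such that $\Alt([q]\setminus T)\le K_c$. The {\em slack} $s_q(H)$ is the largest defect of a distinguishing $q$-coloring of $Y$. These notions depend only on $H$ and $q$.

For example, $s_q(S_n)=\min(n,q-n)$ for $n\le q$. If $H=S_2\wr S_b$ with $b=\binom q2-1$, then a distinguishing $q$-coloring uses each pair of colors on one block, with a single pair left out. Its palette group is $S_2\oplus S_{q-2}$, so $s_q(H)=2$, although $D_H(Y)=q$.

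For the recursion to close up, we must allow any $\Gamma\le\Sym(X)\times\Sym(Y)$. Let $H$ be its column kernel, and let $c$ be a distinguishing $q$-coloring for $H$. Define $\Gamma_c\le\Sym(X)\times S_q$ by
$$\Gamma_c=\{(g,\sigma)~|~\textrm{some } (g,h)\in\Gamma \textrm{ has } c(y^h)=c(y)^\sigma \textrm{ for all } y\in Y\},$$
and let $\widehat K_c$ be its projection to $S_q$. The column kernel of $\Gamma_c$ is $K_c$, so $K_c$ is a normal subgroup of $\widehat K_c$ of index at most $m!$. If $\Gamma=G\times H$, then simply $\Gamma_c=G\times K_c$.

We will twice use the standard fact that if $A$ and $B$ are intersecting finite sets of size at least $3$, then $\Alt(A)$ and $\Alt(B)$ generate $\Alt(A\cup B)$.

\begin{lemma}\label{l:welldefined}
If $t(c)<f$, then exactly one set $T_c$ of size $t(c)$ satisfies $\Alt([q]\setminus T_c)\le K_c$. This set is invariant under $\widehat K_c$.
\end{lemma}

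\begin{proof}
The complement of such a set has size at least $q-m+2$, which is at least $4$ and exceeds $q/2$. So two such complements intersect, and $K_c$ contains the alternating group on their union. They are therefore equal, by the minimality of $t(c)$. Invariance follows because $\widehat K_c$ normalizes $K_c$.
\end{proof}

Let $\varepsilon(g)$ be the sign of $g\in\Sym(X)$ as a permutation of $\Omega$. A transposition of $X$ has $\binom k2k^{m-2}$ cycles of length $2$ on $\Omega$. Hence $\varepsilon$ is the usual sign if $k\equiv3\pmod4$, or if $m=2$ and $k\equiv2\pmod 4$, and it is trivial otherwise. When $t(c)<f$, we define the {\em residual group}
$$R_c=\{(g,\sigma|_{T_c})~|~(g,\sigma)\in\Gamma_c \textrm{ and } \sgn\sigma=\varepsilon(g)\}\le\Sym(X)\times\Sym(T_c).$$
If $T_c$ is empty, we agree that $R_c$ is $k$-distinguishable only when it is the trivial group.

\begin{thm}\label{t:main}
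Let $|X|=m\ge2$ and $k\ge2$, and let $\Gamma\le\Sym(X)\times\Sym(Y)$ have column kernel $H$. Then $\Gamma$ is $k$-distinguishable on $X\times Y$ if and only if $Y$ has a distinguishing $k^m$-coloring $c$ for $H$ such that either

(1) $t(c)\ge f_k(m)$, or

(2) $t(c)<f_k(m)$ and $R_c$ is $k$-distinguishable on $X\times T_c$.
\end{thm}

In case (2), we have $|T_c|<m$ and $|T_c|\le\lceil\log_km\rceil$ by \eqref{e:f}. If $|T_c|\ge2$, we apply the theorem to $R_c$ with $T_c$ in the role of $X$. If $|T_c|\le1$, we are left with a single group acting on $X$. So the depth of the recursion is of the order of the iterated logarithm of $m$. For $\Gamma=G\times S_n$ with $q-f<n\le q$, the residual group is $G\times S_{q-n}$, and we recover the step $n\mapsto k^m-n$ of Chan's recursion.

The main work is to show that condition (1) is sufficient. For this we prove that a subgroup of $\Sym(\Omega)$ without a very large alternating subgroup can be conjugated so as to meet $\Sym(X)$ trivially. We first deal with groups that preserve a partition of most of $\Omega$.

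\begin{lemma}\label{l:blocks}
Let $a\ge3$ and $b\ge2$ satisfy $q-f<ab\le q$. Then there are $b$ disjoint subsets of $\Omega$, each of size $a$, that are not permuted among themselves by any nonidentity element of $\Sym(X)$.
\end{lemma}

\begin{proof}
Suppose first that $a\ge m$. Since $a\le q/2$, Lemma \ref{l:interval} gives a rigid set $B_1$ of size $a$ containing $\mathbf 0$. Choose the other sets arbitrarily. An element permuting the sets fixes $\mathbf 0$, so it preserves $B_1$ and is trivial.

Now suppose that $a<m$. Then $m\ge4$, so $ab\ge2^m-m+2>m(m-1)$ and $b>m$. Let $X=[m]$, and choose disjoint sets $B_1,\ldots,B_b$ of size $a$ with
$$B_1\supseteq\{\mathbf 0,e_{\{1\}}\}\quad\textrm{and}\quad B_i\supseteq\{e_{X\setminus\{i-1\}},e_{\{i\}}\}\quad\textrm{for } 2\le i\le m.$$
Then $B_i\cap E_1=\{e_{\{i\}}\}$ for $i\le m$. Suppose $g$ permutes these sets. It fixes $\mathbf 0$, so it preserves $B_1$ and fixes the point $1$. If it fixes the point $i-1$, then it fixes $e_{X\setminus\{i-1\}}$, so it preserves $B_i$ and fixes the point $i$. Hence $g=1$.
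\end{proof}

The next lemma deals with groups that have few $3$-cycles. Its proof combines Bochert's classical argument (see \cite[Section 3.3]{d_m}) with the usual union bound over elements of prime order.

\begin{lemma}\label{l:few}
Let $K\le\Sym(\Omega)$, and let $U$ be the set of points moved by some $3$-cycle in $K$. If $|U|<f$, then some conjugate of $K$ in $\Sym(\Omega)$ meets $\Sym(X)$ trivially.
\end{lemma}

\begin{proof}
It suffices to find $\sigma\in\Sym(\Omega)$ such that $g^\sigma\notin K$ for every $g\in\Sym(X)$ of prime order. Note that $|U|\le m-2$, so $U$ is empty if $m\le4$.

{\it Case 1:} $m\le3$. Let $g\ne1$ have $\phi$ fixed points on $\Omega$. Choose a point $v$ moved by $g$, and let $F$ consist of $v$ and these fixed points. For $u\in F$, put $g_u=g^{(u\,v)}$, with $g_v=g$. Then $u$ is the only point of $F$ moved by $g_u$. For distinct $u,w\in F$ we have $g_w=(g_u)^{(u\,w)}$, so that
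$$g_u^{-1}g_w=(u^{g_u}~w)(u~w)$$
is a $3$-cycle. Choose $\sigma\in\Sym(\Omega)$ uniformly at random. The $\phi+1$ events $g_u^\sigma\in K$ are equally likely, and they are mutually exclusive because $K$ has no $3$-cycle. So $g^\sigma\in K$ with probability at most $1/(\phi+1)$.

Now take one generator from each subgroup of prime order in $\Sym(X)$. The probabilities sum to at most $1/(k+1)$ if $m=2$. If $m=3$, they sum to at most
$$\frac3{k^2+1}+\frac1{k+1}\le\frac{14}{15}.$$
So a suitable $\sigma$ exists.

{\it Case 2:} $m\ge4$. Put $V=\Omega\setminus U$. Then $|V|\ge4m$, since $U$ is empty for $m=4$ and $2^m-m+2\ge4m$ for $m\ge5$. Let $\Delta$ be a largest subset of $V$ that contains the support of no nonidentity element of $K$. We claim that $|\Delta|\ge|V|/2$. If not, then $V\setminus\Delta$ is larger than $\Delta$, so it contains the support of some $\alpha\ne1$ in $K$. Let $u$ be moved by $\alpha$. Then $\Delta\cup\{u\}$ contains the support of some $\beta\ne1$ in $K$, and $\beta$ must move $u$. The supports of $\alpha$ and $\beta$ meet only in $u$, so their commutator is a $3$-cycle moving $u$. This contradicts $u\notin U$.

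Thus $|\Delta|\ge2m$. Replacing $K$ by a conjugate, we may assume that $E_1\cup E_{m-1}\subseteq\Delta$. Choose $\sigma$ uniformly from the group $Q=\Sym(E_1)\times\Sym(E_{m-1})$, which fixes all other points of $\Omega$. Let $g\in\Sym(X)$ lie in a conjugacy class of $\Sym(X)$ of size $N$. Since $g$ acts on each of $E_1$ and $E_{m-1}$ as it does on $X$, it has $N^2$ conjugates under $Q$. These agree outside $\Delta$, so at most one of them lies in $K$. The expected number of $g$ of prime order with $g^\sigma\in K$ is therefore at most $\sum1/N$, where the sum is over the classes of elements of prime order in $S_m$.

For $m=4$ this sum is $1/6+1/3+1/8<1$. For $m\ge5$, the number of classes is $\sum_{p}\lfloor m/p\rfloor<\binom m2$, where $p$ runs over the primes, and each class has at least $\binom m2$ elements. Indeed, there are $\binom m2$ transpositions, a class of odd prime order has at least $(m-1)(m-2)$ elements, and any other class of involutions has at least $(m-1)(m-3)$ elements, with exactly $15$ when $m=5$. So the sum is again less than $1$.
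\end{proof}

\begin{lemma}\label{l:conjugate}
Suppose that $K\le\Sym(\Omega)$ does not contain $\Alt(\Lambda)$ for any $\Lambda\subseteq\Omega$ with $|\Lambda|>q-f$. Then some conjugate of $K$ in $\Sym(\Omega)$ meets $\Sym(X)$ trivially.
\end{lemma}

\begin{proof}
If $K$ has an invariant set whose size lies between $f$ and $q-f$, then by Lemma \ref{l:interval} some conjugate of $K$ preserves a rigid set, and we are done. So assume that every invariant set is either {\em small}, of size less than $f$, or {\em large}, of size greater than $q-f$. Since $3f-2\le3m-5\le q$, a union of two small invariant sets has size at most $2f-2\le q-f$, and is therefore small.

Call $B\subseteq\Omega$ a {\em cell} if it is maximal subject to $|B|\ge3$ and $\Alt(B)\le K$. Distinct cells are disjoint, $K$ permutes the cells, and the support of each $3$-cycle in $K$ lies in a cell. Let $U_a$ be the union of the cells of size $a$, which is an invariant set. If every $U_a$ is small, then so is their union, and Lemma \ref{l:few} applies. If some $U_a$ is large, then by hypothesis it consists of $b\ge2$ cells. In this case some conjugate of $K$ permutes the $b$ sets given by Lemma \ref{l:blocks}, and so meets $\Sym(X)$ trivially.
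\end{proof}

The last lemma allows us to assume that a coloring for a residual group has no repeated column.

\begin{lemma}\label{l:distinct}
Let $|T|\le m$. If $R\le\Sym(X)\times\Sym(T)$ is $k$-distinguishable, then it has a distinguishing $k$-coloring whose columns are pairwise distinct.
\end{lemma}

\begin{proof}
Let $t=|T|$, and suppose that a distinguishing $k$-coloring has two equal columns. Then it has at most $k^{t-1}$ different rows, so the row kernel $G_0$ of $R$ satisfies
$$D_{G_0}(X)\le k^{t-1}\le k^t-(t-1)\le k^t-f_k(t).$$
Also $m\ge f_k(t)$. By the transposed form of Lemma \ref{l:basic}, there is a distinguishing $k$-coloring whose set of rows is $\Sym(T)$-rigid. No two of its columns are equal, since exchanging them would fix every row.
\end{proof}

We now have what we need for the main theorem.

\begin{proof}[Proof of Theorem \ref{t:main}]
Every $k$-coloring of the grid has the form $\pi\circ c$, where $c\colon Y\to[q]$ and $\pi\colon[q]\to\Omega$ is a bijection. For $g\in\Sym(X)$, define $g_\pi\in S_q$ by $\pi(i^{g_\pi})=\pi(i)^g$. By \eqref{e:preserve}, the element $(g,h)$ preserves $\pi\circ c$ exactly when $c(y^h)=c(y)^{g_\pi}$ for all $y$. So $\pi\circ c$ is distinguishing for $\Gamma$ if and only if $c$ is distinguishing for $H$ and
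\begin{equation}\label{e:good}
(g,g_\pi)\notin\Gamma_c\quad\textrm{for all } g\ne1.
\end{equation}
We fix a distinguishing coloring $c$ for $H$ and determine when some $\pi$ satisfies \eqref{e:good}.

{\it Case 1:} $t(c)\ge f$. We claim that $\widehat K_c$ contains no $\Alt(\Lambda)$ with $|\Lambda|>q-f$. Suppose it does. Then $|\Lambda|\ge2^m-m+2\ge m+2$, and $K_c\cap\Alt(\Lambda)$ is normal in $\Alt(\Lambda)$ with index at most $m!$. If $m=2$, the index is $1$ because an alternating group has no subgroup of index $2$. If $m\ge3$, the index is $1$ because $\Alt(\Lambda)$ is simple of order greater than $m!$. So $\Alt(\Lambda)\le K_c$, contrary to $t(c)\ge f$. By Lemma \ref{l:conjugate}, there is now a bijection $\pi$ with $g_\pi\notin\widehat K_c$ for all $g\ne1$, and it satisfies \eqref{e:good}.

{\it Case 2:} $t(c)<f$. Write $T=T_c$. We claim that $(g,g_\pi)\in\Gamma_c$ if and only if $g_\pi$ preserves $T$ and $(g,g_\pi|_T)\in R_c$. The forward direction follows from Lemma \ref{l:welldefined}, since $\sgn g_\pi=\varepsilon(g)$. For the converse, take $(g,\sigma)\in\Gamma_c$ with $\sigma|_T=g_\pi|_T$ and $\sgn\sigma=\varepsilon(g)$. Then $\sigma^{-1}g_\pi\in\Alt([q]\setminus T)\le K_c$, and so $(g,g_\pi)\in\Gamma_c$.

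If $T$ is empty, the claim shows that \eqref{e:good} holds exactly when $R_c$ is trivial. Otherwise, regard $\pi|_T\colon T\to\Omega$ as a coloring of $X\times T$ with distinct columns. By \eqref{e:preserve}, a pair $(g,\tau)$ preserves it exactly when $g_\pi$ preserves $T$ and $g_\pi|_T=\tau$. In particular, $g=1$ forces $\tau=1$. So by the claim, \eqref{e:good} holds if and only if $\pi|_T$ is distinguishing for $R_c$. Every injection $T\to\Omega$ extends to a bijection $\pi$. Hence a suitable $\pi$ exists if and only if $R_c$ has a distinguishing $k$-coloring with distinct columns. By Lemma \ref{l:distinct}, this happens if and only if $R_c$ is $k$-distinguishable.
\end{proof}

For a direct product, the slack of $H$ and the distinguishing number of $G$ usually decide the matter without any recursion.

\begin{cor}\label{c:slack}
Let $G$ and $H$ act on $X$ and $Y$, with $|X|=m\ge2$ and $D_H(Y)\le q=k^m$. Let $s=s_q(H)$.

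(1) If $D_G(X)\le k^s-f_k(s)$, then $G\times H$ is $k$-distinguishable.

(2) If $D_G(X)>k^s+1$, or if $D_G(X)=k^s+1$ and $\varepsilon$ is trivial on $G$, then $G\times H$ is not $k$-distinguishable.
\end{cor}

\begin{proof}
For (1), choose $c$ with $t(c)=s$. By Theorem \ref{t:main}, we may assume that $s<f$, and it suffices to show that $R_c\le G\times\Sym(T_c)$ is $k$-distinguishable. If $s=0$, then $G$ is trivial, and so is $R_c$. If $s\ge1$, apply the transposed form of Lemma \ref{l:basic}, noting that $f_k(s)<s<m$.

For (2), we have $k^s<D_G(X)\le m\le k^f$ by \eqref{e:f}. So every distinguishing $q$-coloring $c$ has $t(c)\le s<f$. Suppose that some $R_c$ is $k$-distinguishable. Its row kernel contains $G^+=G\cap\ker\varepsilon$, so $D_{G^+}(X)\le k^s$. This is a contradiction if $G^+=G$. Otherwise $G^+$ has index $2$, and a distinguishing coloring for $G^+$ is preserved by at most one nonidentity element of $G$. If there is such an element, give a new color to one point that it moves. This shows that $D_G(X)\le k^s+1$, which is again a contradiction.
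\end{proof}

Thus the recursion is needed only if $D_H(Y)$ is critical and, in addition, $k^s-f_k(s)<D_G(X)\le k^s+1$.

Our next application uses the following result of Seress \cite{seress} and Dolfi \cite[Lemma 1]{dolfi}, which is tabulated in \cite{dhm}. A primitive group of finite degree $n$ that does not contain $A_n$ has distinguishing number at most $4$. Equality holds exactly for $PGL_2(5)$, $PSL_3(2)$, $AGL_3(2)$, $M_{11}$ and $M_{12}$, in degrees $6$, $7$, $8$, $11$ and $12$ respectively.

\begin{cor}\label{c:primitive}
Let $G$ be any permutation group of degree $m\ge2$, and let $H$ be a primitive group of finite degree $n\ge m$ that does not contain $A_n$. Then $G\times H$ has distinguishing number $2$, with one exception: $S_2\times AGL_3(2)$ on $[2]\times[8]$ has distinguishing number $3$.
\end{cor}

\begin{proof}
Theorem \ref{t:twovalues} applies with $k=2$. Since $\rho_2(G)\le m-1$, it gives the value $2$ unless $m=2$, $G=S_2$ and $D_H(Y)=4$. In that case $q=4$ and $f=1$. If a distinguishing $4$-coloring $c$ has two classes of different sizes, then $K_c$ is intransitive. So $t(c)\ge1$, and the value is $2$ by Theorem \ref{t:main}. This settles degrees $6$, $7$ and $11$.

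In $M_{12}$, the stabilizer of a $2$-subset acts faithfully on the other ten points as a $3$-transitive group of order $1440$. This group is $3$-distinguishable by the result just quoted. So $M_{12}$ has a distinguishing $4$-coloring with a class of size $2$, and the value is again $2$.

In $AGL_3(2)$, a point stabilizer acts on the other seven points as $PSL_3(2)$, which needs four colors. So a distinguishing $4$-coloring has no class of size $0$ or $1$, and all its classes have size $2$. There are only $8!/2^4=2520$ colorings with these class sizes, while $|AGL_3(2)|=1344$. Hence the distinguishing $4$-colorings form a single orbit, and each has palette group $S_4$. Its residual group is then nontrivial and $T_c$ is empty, so two colors do not suffice.
\end{proof}

We close with three examples that limit how far our results can be simplified. The first shows that the critical range cannot be shortened. The second shows that it contains a copy of the whole problem. The third concerns Chan's theorem \cite[Theorem 2.3]{chan} that a wreath product is $k$-distinguishable exactly when its base factor has sufficiently many orbits of distinguishing $k$-colorings. It shows that no such threshold exists for direct products.

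\begin{prop}\label{p:sharp}
Let $G\ne1$ act on $X$, with $|X|=m$, and let $k\ge2$ and $q=k^m$. Let $I$ be the trivial group on $m$ points.

(1) Suppose $q-\rho_k(G)<d\le q$. Then $S_d$ and $S_d\oplus I$ both have distinguishing number $d$, but $G\times S_d$ has distinguishing number $k+1$ and $G\times(S_d\oplus I)$ has distinguishing number $k$.

(2) For any permutation group $P$, the group $G\times(S_q\oplus P)$ is $k$-distinguishable if and only if $G\times P$ is.

(3) There are finite transitive groups $H$ with arbitrarily many orbits of distinguishing $q$-colorings for which $G\times H$ is not $k$-distinguishable.
\end{prop}

\begin{proof}
(1) We have $d\ge k^m-m+2$, so $d>(k-1)^m$ and $d\ge m$. By Theorem \ref{t:twovalues}, both values lie in $\{k,k+1\}$. Theorem \ref{t:sn} excludes $k$ for $G\times S_d$. For the other group, color the first $d$ columns distinctly, and color the $m$ fixed columns with the members of $E_1$.

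(2) In a distinguishing coloring, the $q$ columns permuted by $S_q$ must be distinct, so they exhaust $\Omega$. Each $g\in G$ then satisfies \eqref{e:preserve} on these columns for exactly one element of $S_q$. So the stabilizer of the whole coloring is isomorphic to the stabilizer in $G\times P$ of the remaining columns.

(3) Let $P$ be a regular cyclic group of order $2^j$, where $j\ge1$. Let $b\ge2$ be its number of orbits of distinguishing $q$-colorings, and let $W=P\wr S_b$ act on $b$ blocks of size $2^j$. A $q$-coloring is distinguishing for $W$ exactly when the blocks carry one coloring from each of these $b$ orbits. So the distinguishing $q$-colorings for $W$ form a single orbit. Each has palette group $S_q$, and $G\times W$ is not $k$-distinguishable by Theorem \ref{t:main}.

The map $(p_1,\ldots,p_b;\tau)\mapsto p_1\cdots p_b$ is a homomorphism from $W$ onto $P$. Let $H$ be the preimage of the subgroup of order $2$. It is transitive, has index $2^{j-1}$, and contains every element of $W$ of prime order. Now a coloring is distinguishing for a finite group exactly when no element of prime order preserves it. So $H$ and $W$ have the same distinguishing colorings, and so do $G\times H$ and $G\times W$. Hence $H$ has $2^{j-1}$ orbits of distinguishing $q$-colorings, while $G\times H$ is not $k$-distinguishable.
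\end{proof}

By comparison, $S_q\oplus I$ has only $q^m$ orbits of distinguishing $q$-colorings, and its product with $G$ is $k$-distinguishable.

\section{Discussion and open questions}

Theorems \ref{t:twovalues} and \ref{t:main} and Proposition \ref{p:infinite} together determine the distinguishing number of every direct product action. In the critical range the answer is a recursion, as it already is for two symmetric groups, and we do not obtain a closed formula. The recursion takes as input the palette groups of the factors, much as Chan's wreath product theorem takes as input the numbers of distinguishing colorings. It would be useful to compute the slack for further families of groups. In particular, we ask for a classification of the transitive groups with $s_q(H)=0$. These include $S_q$, the groups constructed in Proposition \ref{p:sharp}(3), and $AGL_3(2)$ when $q=4$.

Two other questions remain. First, we do not know whether the sign $\varepsilon$ ever matters in Corollary \ref{c:slack}. Can $G\times H$ be $k$-distinguishable when $D_G(X)=k^s+1$? Second, Proposition \ref{p:sharp}(3) rules out a threshold for the number of orbits of distinguishing $q$-colorings, but it does not rule out every formula based on counting. We ask whether $D_{G\times H}(X\times Y)$ is determined, for finite groups, by the numbers of distinguishing $r$-colorings of $X$ and of $Y$ for all $r$.

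\begin{thebibliography}{99}

\bibitem{a_c} M. O. Albertson and K. L. Collins, Symmetry breaking in graphs, {\em Electron. J. Combin.} 3 (1996), R18.

\bibitem{banerjee} A. Banerjee, Distinguishing invariants of Cayley graphs and group actions, arXiv:2611.07497 (2026).

\bibitem{boutin} D. L. Boutin, The cost of 2-distinguishing Cartesian powers, {\em Electron. J. Combin.} 20(1) (2013), P74.

\bibitem{chan} M. Chan, The distinguishing number of the direct product and wreath product action, {\em J. Algebraic Combin.} 24 (2006), 331--345.

\bibitem{dhm} A. Devillers, S. Harper and L. Morgan, The distinguishing number of quasiprimitive and semiprimitive groups, {\em Arch. Math.} 113 (2019), 127--139.

\bibitem{d_m} J. D. Dixon and B. Mortimer, {\em Permutation Groups}, Springer, 1996.

\bibitem{dolfi} S. Dolfi, Orbits of permutation groups on the power set, {\em Arch. Math.} 75 (2000), 321--327.

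\bibitem{f_i} M. J. Fisher and G. Isaak, Distinguishing colorings of Cartesian products of complete graphs, {\em Discrete Math.} 308 (2008), 2240--2246.

\bibitem{f_i_multiple} M. J. Fisher and G. Isaak, Distinguishing numbers of Cartesian products of multiple complete graphs, {\em Ars Math. Contemp.} 5 (2012), 159--173.

\bibitem{handbook} R. Hammack, W. Imrich and S. Klav\v{z}ar, {\em Handbook of Product Graphs}, second edition, CRC Press, 2011.

\bibitem{ijk} W. Imrich, J. Jerebic and S. Klav\v{z}ar, The distinguishing number of Cartesian products of complete graphs, {\em European J. Combin.} 29 (2008), 922--929.

\bibitem{ikt} W. Imrich, S. Klav\v{z}ar and V. Trofimov, Distinguishing infinite graphs, {\em Electron. J. Combin.} 14 (2007), R36.

\bibitem{seress} \'A. Seress, Primitive groups with no regular orbits on the set of subsets, {\em Bull. London Math. Soc.} 29 (1997), 697--704.

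\bibitem{jt} J. Tymoczko, Distinguishing numbers for graphs and groups, {\em Electron. J. Combin.} 11 (2004), R63.

\end{thebibliography}

\end{document}
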